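\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{{\rm GeV}}

\title{\boldmath Universality of Planck's constant from the absence of
$\hbar$-induced longitudinal photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Could each fermion family come with its own Planck constant? At universal
charges, the absence of a neutrino oscillation phase growing with energy was
argued to give $\Delta\hbar/\hbar<10^{-24}$ between $\nu_\mu$ and $\nu_\tau$.
I show that the Lagrangian behind that claim produces no such phase, but
has a different and more sensitive signature. Its electromagnetic current is
not conserved, so longitudinal photons are radiated with an amplitude
proportional to $(\Delta\hbar/\hbar)E/m_\gamma$, and an upper limit on the
photon mass becomes an upper limit on $\Delta\hbar$.\\
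For a Proca mass $m_\gamma<10^{-18}$~eV, $\tau$ decays give
$\Delta\hbar/\hbar<7.2\times10^{-34}/|\sin2\xi|$ for the same two species,
$\xi$ being the angle between the $\hbar$ and flavor bases. The limits on all
three flavor-changing entries are tighter than those that the old argument
would yield with IceCube data.\\
CP violation in the quark sector then removes the dependence on mixing angles.
At tree level, $\Delta\hbar/\hbar<7\times10^{-30}$ among all three families,
for any orientation of the $\hbar$ basis.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Since the early days of quantum theory, one and the same constant has been
used to quantize every degree of freedom. Fischbach, Greene and
Hughes~\cite{FGH} pointed out that this is a hypothesis open to experiment.
Llanes-Estrada~\cite{LE} carried the question to the Standard Model by giving
each fermion a kinetic term with its own constant,
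\be \label{dirac}
{\cal L}=\sum_a\bar\psi_a\left(i\hbar_a\gamma^\mu\partial_\mu
+e\gamma^\mu A_\mu-m_a\right)\psi_a\ .
\ee
With the charges held universal, he argued from anomaly cancellation that all
members of a family share one $\hbar_a$, leaving three constants to compare.
His sharpest result, drawn from the oscillation fits of~\cite{GGM}, was
\be \label{old}
\frac{|\hbar_{\nu_\mu}-\hbar_{\nu_\tau}|}{\hbar}<10^{-24}\ .
\ee
It concerns two families only, and it depends on a mixing angle.

In this article I keep that scenario and look at another of its consequences.
The photon couples to each family with strength $e/\hbar_a$, so a transition
between families does not conserve the current that sources the photon. For a
massless photon this is inconsistent~\cite{Weinberg}, and the three constants
must be exactly equal. To leave anything to measure, the photon must be allowed
a mass $m_\gamma$. Its longitudinal polarization is then emitted with an
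amplitude of order
\be
e\,\frac{\Delta\hbar}{\hbar}\,\frac{E}{m_\gamma}\ ,
\ee
where $E/m_\gamma$ exceeds $10^{27}$ in a $\tau$ decay. The smaller the photon
mass, the stronger the constraint.

The ingredients have a history. The $E/m_\gamma$ enhancement in processes that
violate charge conservation is due to Okun, Zeldovich and
Voloshin~\cite{OZ,VO}. Dolgov and Novikov~\cite{DN} used photon-mass limits to
bound another source of current non-conservation, an $e^+e^-$ mass difference.
The same enhancement is a standard tool in searches for new light
vectors~\cite{KMP,Heeck,DLP}. That a coupling to quark doublets cannot be
aligned with both up and down masses is familiar from flavor
physics~\cite{BGNP,GMP} and has been applied to axions~\cite{BH}. What I add is
the application to $\hbar$, the resulting bounds, and an explicit inequality
that makes them independent of all unknown mixing angles.

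Section~\ref{sec:status} collects the existing limits and the data I use.
The new bounds, Eqs.~(\ref{mutau}) and~(\ref{all}), are derived in
section~\ref{sec:decays}. Section~\ref{sec:lag} returns to the Lagrangian to
explain why oscillations do not test it in the way proposed in~\cite{LE}, and
to check that the expansion in $1/m_\gamma$ is under control. I set $c=1$
throughout.

\section{Brief status of the relevant measurements} \label{sec:status}

\subsection{Neutrino oscillations} \label{sec:osc}

Let $\epsilon$ be the deviation from unity of the matrix $\hbar^{-1}$ of the
neutrinos, in the flavor basis. Equation~(\ref{old}) was obtained by adding a
term $E\epsilon$ to the oscillation Hamiltonian. Up to a sign, this is the
isotropic dimension-four coefficient of searches for Lorentz violation, whose
limits have improved greatly since 2013. They define the numbers to beat.

With atmospheric neutrinos, IceCube bounds the real and imaginary parts of the
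$\mu\tau$ entry by $2.7\times10^{-28}$ (90\% CL)~\cite{IC18}.
Super-Kamiokande reaches about $10^{-26}$ for $e\mu$ and $10^{-24}$ for
$e\tau$~\cite{SK}. KM3NeT/ORCA bounds the difference between the $\mu\mu$ and
$\tau\tau$ entries by $1.2\times10^{-24}$ (95\% CL)~\cite{ORCA}.

The flavor of astrophysical neutrinos takes IceCube further, to
$7\times10^{-34}$ for the real part of the $\mu\tau$ entry~\cite{IC22}. These
limits assume a source that emits only $\nu_e$ or only $\nu_\mu$. No
dimension-four limit is quoted there for the standard pion-decay composition
$(1:2:0)$. All these numbers are compared with mine in
table~\ref{tab:compare}.

\subsection{The photon mass}

The Particle Data Group~\cite{PDG} adopts the solar-wind limit
$m_\gamma<10^{-18}$~eV~\cite{Ryutov}. The photon mass will only enter through
the combination
\be \label{kappa}
\kappa:=\frac{m_\gamma}{e}<3.31\times10^{-27}\ \GeV\ ,
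\qquad e=\sqrt{4\pi\alpha}=0.3028\ .
\ee
I treat $m_\gamma$ as a constant (Proca) mass, for which this limit is derived.
All bounds are linear in $\kappa$, and section~\ref{sec:discussion} rescales
them to other inputs.

\subsection{Two-body decays with missing energy}

For an invisible massless boson $X$, the 90\% CL limits on lepton decays are
\be \label{BR}
\begin{array}{c}
{\cal B}(\tau\to\mu X)<2.8\times10^{-4}\ ,\qquad
{\cal B}(\tau\to eX)<4.5\times10^{-4}\ ,\\[4pt]
{\cal B}(\mu\to eX)<5.8\times10^{-5}\ .
\end{array}
\ee
The first two are from Belle~\cite{Belle}. The third is from
TWIST~\cite{TWIST}, for the least favorable angular distribution of the
positron.

For hadrons I use the compilation of Martin Camalich and Ziegler~\cite{MZ}.
For a very light vector with the interaction
$m_X X_\mu\bar f_i\gamma^\mu(c_v+c_a\gamma_5)f_j$, they find
$|c_v|<1/\Lambda_v$ and $|c_a|<1/\Lambda_a$, with the scales in
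table~\ref{tab:hadrons}. The rates contain no interference between $c_v$ and
$c_a$, so the limits hold simultaneously. Both $cu$ entries come from a single
decay, which therefore imposes
$\Lambda_v^2|c_v|^2+\Lambda_a^2|c_a|^2<1$.

\begin{table}[h]
\centering
\begin{tabular}{cccl}
\hline
Transition & $\Lambda_v$ (GeV) & $\Lambda_a$ (GeV) & Decays\\ \hline
$s\to d$ & $8.1\times10^{11}$ & $2.8\times10^{7}$ & $K\to\pi X$, $\Sigma\to pX$\\
$b\to d$ & $1.2\times10^{8}$ & $4.7\times10^{7}$ & $B\to\pi X$, $B\to\rho X$\\
$b\to s$ & $3.4\times10^{8}$ & $1.4\times10^{8}$ & $B\to KX$, $B\to K^*X$\\
$c\to u$ & $1.5\times10^{7}$ & $1.4\times10^{7}$ & $\Lambda_c\to pX$\\ \hline
\end{tabular}
\caption{\label{tab:hadrons}Laboratory limits at 90\% CL, from table~1
of~\cite{MZ}.}
\end{table}

\section{\boldmath Decays induced by a flavor-dependent $\hbar$}
\label{sec:decays}

\subsection{Basic formalism}

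The electroweak version of Eq.~(\ref{dirac}), with a photon mass allowed, is
\be \label{lag}
{\cal L}=\sum_F\bar F\gamma^\mu\left(i\hbar_F\partial_\mu+{\cal A}^F_\mu\right)F
+{\cal L}_{\rm mass}+{\cal L}_{\rm bosons}+\frac12m_\gamma^2A_\mu A^\mu\ .
\ee
Here $F$ runs over the lepton and quark doublets and the three charged
singlets, each a vector in family space. The usual combination of gauge fields
${\cal A}^F_\mu$ is the same for the three families. The boson Lagrangian is
the standard one, and its Planck constant is my unit.

Each $\hbar_F$ is a positive Hermitian $3\times3$ matrix. As in~\cite{LE}, all
five have the same eigenvalues $\hbar_1,\hbar_2,\hbar_3$. Their orientations
relative to the mass matrices are arbitrary and independent. Since
Eq.~(\ref{lag}) is not gauge invariant, I use it as an effective theory.

The substitution $F\to\hbar_F^{-1/2}F$ makes the kinetic terms canonical and
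multiplies each gauge vertex by the matrix
\be
\hbar_F^{-1}=1+\epsilon_F\ .
\ee
The eigenvalues of $\epsilon_F$ are $\epsilon_a=\hbar_a^{-1}-1$, and the
quantity to be bounded is their spread,
\be
\Delta:=\max_a\epsilon_a-\min_a\epsilon_a
=\frac{\hbar_{\max}-\hbar_{\min}}{\hbar}\,[1+O(\epsilon)]\ .
\ee

The $W^3$ and hypercharge vertices of a multiplet get the same factor, so the
neutrinos stay neutral. After the masses are diagonalized by unitary rotations,
the charged fermions $f=\ell,u,d$ couple to the photon through
\be \label{photon}
eA_\mu\sum_fq_f\,\bar f\gamma^\mu
\left(1+\epsilon^f_LP_L+\epsilon^f_RP_R\right)f\ .
\ee
The neutrino and the left-handed charged lepton form one doublet. Hence
$\epsilon^\ell_L$ is exactly the neutrino matrix $\epsilon$ of
subsection~\ref{sec:osc}.

To isolate the longitudinal photon, replace
$A_\mu\to A_\mu+\partial_\mu\phi/m_\gamma$ and rotate the phases of all charged
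fields as in an ordinary gauge transformation. Only two terms change. The
photon mass term gives $\phi$ a canonical kinetic term, and the
$\epsilon$-dependent part of Eq.~(\ref{photon}) gives
\be \label{phi}
{\cal L}_\phi=\frac{\partial_\mu\phi}{\kappa}\sum_fq_f\,\bar f\gamma^\mu
\left(v^f+a^f\gamma_5\right)f\ ,\qquad
v^f=\frac{\epsilon^f_R+\epsilon^f_L}{2}\ ,\quad
a^f=\frac{\epsilon^f_R-\epsilon^f_L}{2}\ .
\ee
Up to corrections of order $m_\gamma/E$, emitting a longitudinal photon is the
same as emitting the massless scalar $\phi$. This scalar does not couple to the
conserved part of the current, so it makes no shower and appears as missing
energy. Subsection~\ref{sec:W} confirms that its remaining interactions are
weak.

Now consider $\ell_i(p_i)\to\ell_j(p_j)\phi(k)$, with $v$ and $a$ standing for
the $ji$ entries of the lepton matrices. Using $k=p_i-p_j$ and the Dirac
equation, the amplitude is, up to a phase,
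\be
{\cal M}=\frac1\kappa\,\bar u_j\,k_\mu\gamma^\mu(v+a\gamma_5)\,u_i
=\frac1\kappa\,\bar u_j\left[(m_i-m_j)v-(m_i+m_j)a\gamma_5\right]u_i\ .
\ee
Since $2p_i\cdot p_j=m_i^2+m_j^2$, the spin sums are
$\sum|\bar u_ju_i|^2=2(m_i+m_j)^2$ and
$\sum|\bar u_j\gamma_5u_i|^2=2(m_i-m_j)^2$, with no cross term. The
spin-averaged square is thus $(m_i^2-m_j^2)^2(|v|^2+|a|^2)/\kappa^2$.
Multiplying by the phase-space factor $(m_i^2-m_j^2)/(16\pi m_i^3)$ gives the
rate familiar from light-boson searches~\cite{Heeck,MZ},
\be \label{rate}
\Gamma(\ell_i\to\ell_j\phi)=\frac{m_i^3}{32\pi\kappa^2}
\left(1-\frac{m_j^2}{m_i^2}\right)^3
\left(|(\epsilon^\ell_L)_{ji}|^2+|(\epsilon^\ell_R)_{ji}|^2\right)\ .
\ee
The two chiralities add in quadrature, so the unknown right-handed matrix
cannot hide the left-handed one.

\subsection{Comparison with lepton data}

I take $m_\tau=1.777$~GeV, $m_\mu=0.10566$~GeV, and the total widths
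$\Gamma_\tau=2.267\times10^{-12}$~GeV and
$\Gamma_\mu=2.996\times10^{-19}$~GeV~\cite{PDG}. For $\tau\to\mu\phi$,
Eqs.~(\ref{rate}) and~(\ref{BR}) require
\be
0.0552\ \GeV^3\,\frac{|\epsilon_{\mu\tau}|^2}{\kappa^2}
<2.8\times10^{-4}\,\Gamma_\tau=6.35\times10^{-16}\ \GeV\ .
\ee
The other two decays work in the same way. With Eq.~(\ref{kappa}),
\begin{eqnarray}
|\epsilon_{\mu\tau}|&<&1.07\times10^{-7}\,\kappa/\GeV\ <\ 3.6\times10^{-34}\ ,
\nonumber\\
|\epsilon_{e\tau}|&<&1.35\times10^{-7}\,\kappa/\GeV\ <\ 4.5\times10^{-34}\ ,
\label{offdiag}\\
|\epsilon_{e\mu}|&<&1.22\times10^{-9}\,\kappa/\GeV\ <\ 4.1\times10^{-36}\ .
\nonumber
\end{eqnarray}
These bound the moduli, and they hold with all entries present at once.

In the two-family setting of Eq.~(\ref{old}), the $\hbar$ basis is rotated from
$(\nu_\mu,\nu_\tau)$ by an angle $\xi$, and
$|\epsilon_{\mu\tau}|=\frac12\Delta\,|\sin2\xi|$. Therefore
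\be \label{mutau}
\boxed{\ \frac{|\hbar_2-\hbar_3|}{\hbar}
<\frac{7.2\times10^{-34}}{|\sin2\xi|}\ }
\ee
At large mixing this is nine orders of magnitude below Eq.~(\ref{old}).

\subsection{Arbitrary orientation: quark decays and CP violation}
\label{sec:ckm}

Equation~(\ref{mutau}) says nothing as $\xi\to0$, where the $\hbar$ basis
coincides with that of the charged leptons. The quark doublet has the same
three constants but no such escape, because it contains two different mass
bases. With $V$ the CKM matrix, write
\be
D:=\epsilon^d_L\ ,\qquad U:=\epsilon^u_L=VDV^\dagger\ .
\ee
I will show that four off-diagonal entries, $D_{ds}$, $D_{db}$, $D_{sb}$ and
$U_{uc}$, control $\Delta$.

Let $x_k=D_{kk}$, which are real, and $\lambda_k=V_{uk}V_{ck}^*$, for
$k=d,s,b$. Separating the diagonal terms in $U_{uc}$ gives
\be \label{z}
z:=\sum_k\lambda_kx_k=U_{uc}-\sum_{k\ne l}V_{uk}D_{kl}V_{cl}^*\ ,
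\ee
so that
\be \label{zbound}
|z|\le|U_{uc}|+\sum_{k<l}w_{kl}|D_{kl}|\ ,\qquad
w_{kl}:=|V_{uk}V_{cl}|+|V_{ul}V_{ck}|\ .
\ee

Unitarity says that $\sum_k\lambda_k=0$. For any permutation $(k,l,n)$ of
$(d,s,b)$, I may then write
\be
z=\lambda_k(x_k-x_l)+\lambda_n(x_n-x_l)\ .
\ee
Multiplying by $\lambda_n^*$ and taking the imaginary part removes the second
term. What remains involves ${\rm Im}(\lambda_n^*\lambda_k)=\pm J$, where $J$
is the Jarlskog invariant~\cite{Jarlskog}. Hence
\be \label{diag}
|x_k-x_l|=\frac{|{\rm Im}(\lambda_n^*z)|}{J}\le\frac{|\lambda_n|}{J}\,|z|\ .
\ee
One complex entry thus fixes both differences among the $x_k$. This would fail
for $J=0$.

To pass from diagonal entries to eigenvalues, let $D'$ be the off-diagonal part
of $D$. By Weyl's inequality, the ordered eigenvalues of $D$ differ from the
ordered $x_k$ by at most the operator norm $\|D'\|$. That norm is no larger
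than the greatest sum of moduli along a row. Altogether,
\be \label{ineq}
\Delta\le\frac{\max_n|\lambda_n|}{J}
\left(|U_{uc}|+\sum_{k<l}w_{kl}|D_{kl}|\right)+2\|D'\|\ .
\ee
This holds for every Hermitian $D$, with no expansion in mixing angles.

It remains to insert the data.\footnote{The hadronic matrix elements are those
of ordinary QCD. I assume that the $O(\epsilon)$ change of the gluon vertex in
Eq.~(\ref{lag}) does not alter them appreciably. The leptonic bounds do not
need this assumption.}
Comparing Eq.~(\ref{phi}) with the normalization of table~\ref{tab:hadrons}
gives $c_v=q_fv^f/\kappa$ and $c_a=q_fa^f/\kappa$ at tree level. Since
$\epsilon_L=v-a$, whatever the right-handed matrices may be,
\be
|D_{kl}|<3\kappa\left(\frac1{\Lambda_v}+\frac1{\Lambda_a}\right)\ ,\qquad
|U_{uc}|<\frac32\,\kappa\sqrt{\frac1{\Lambda_v^2}+\frac1{\Lambda_a^2}}\ .
\ee
The second bound follows from the joint $\Lambda_c$ constraint and the
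Cauchy--Schwarz inequality. In units of $10^{-7}\kappa/\GeV$,
\be
|D_{ds}|<1.08\ ,\quad|D_{db}|<0.89\ ,\quad|D_{sb}|<0.31\ ,\quad
|U_{uc}|<1.47\ ,
\ee
and so $\|D'\|<1.97$.

The measured CKM matrix~\cite{PDG} has $w_{ds}\le1$, $w_{db}<0.05$ and
$w_{sb}<0.02$, which gives $|z|<2.61$ in the same units. It also has
$|\lambda_d|\simeq|\lambda_s|\simeq0.22$, $|\lambda_b|<1.7\times10^{-4}$ and
$J\simeq(3.1\pm0.1)\times10^{-5}$, for which I take the low value
$2.9\times10^{-5}$. Equation~(\ref{ineq}) becomes
$\Delta<2.0\times10^{-3}\,\kappa/\GeV$, that is,
\be \label{all}
\boxed{\ \frac{\hbar_{\max}-\hbar_{\min}}{\hbar}<7\times10^{-30}\ }
\ee
for all three families and any orientation. In particular it applies to the
three neutrinos.

Two of the constants are closer still. Taking $n=b$ in Eq.~(\ref{diag}) gives
$|x_d-x_s|<1.6\times10^{-6}\,\kappa/\GeV$. After adding $2\|D'\|$, the two
corresponding eigenvalues obey
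\be \label{pair}
\frac{|\hbar_a-\hbar_b|}{\hbar}<7\times10^{-33}\ ,
\ee
again for any orientation.

\section{\boldmath Two further consequences of $\hbar$ in the Lagrangian}
\label{sec:lag}

\subsection{No oscillation phase linear in the energy} \label{sec:nophase}

The oscillation of~\cite{LE} is derived from the massless plane waves
$e^{-i(Et-px)/\hbar_a}$, with $E=p$. They are evaluated at $x=0$, and the
elapsed time is later identified with the baseline $L$. But the detector sits
at $x=L$, where the spatial phase cancels the temporal one for every $a$.
Indeed, $\hbar_a$ factors out of the massless wave equation. Any flavor
superposition moving along $x$ is a function of $t-x$ alone, and it arrives as
it was emitted.

The general case follows from the rescaling already used, which is the argument
of Feinberg, Kabir and Weinberg~\cite{FKW}. The rescaled neutrinos are ordinary
free fields, with some masses $M_i$ and a unitary mixing matrix ${\cal U}$. The
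only other trace of $\hbar$ is a factor $1+\epsilon$ at the production and
detection vertices. At frequency $\omega$, the vacuum transition amplitude is
\be
{\cal T}=(1+\epsilon)\,{\cal T}_0\,(1+\epsilon)\ ,\qquad
{\cal T}_0={\cal U}\,{\rm diag}\!\left(e^{-iM_i^2L/2\omega}\right)
{\cal U}^\dagger\ .
\ee
This is the known case of non-unitary mixing~\cite{Antusch}. Because
${\cal T}_0$ is unitary,
\be
\|{\cal T}-{\cal T}_0\|\le2\|\epsilon\|+\|\epsilon\|^2
\ee
at all energies and distances. Moving $\hbar_a$ into the anticommutators, as is
done in~\cite{LE}, multiplies the propagator by a constant matrix and leads to
the same conclusion.

A phase $EL\epsilon$ requires different coefficients for the time and space
derivatives, that is, a flavor-dependent limiting speed~\cite{CG}. The limits
of subsection~\ref{sec:osc} are valid tests of that possibility, but neither
they nor Eq.~(\ref{old}) constrain the Lorentz-invariant
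Lagrangian~(\ref{lag}). The results of section~\ref{sec:decays} restore
Eq.~(\ref{old}) for that Lagrangian, with a wide margin.

\subsection{Multiple emission and the $W$ width} \label{sec:W}

One might fear that $\epsilon/\kappa$ is so large that many longitudinal
photons are emitted at once, making two-body searches irrelevant. The $W$ width
excludes this, by an argument that needs no expansion in $\epsilon/\kappa$.

At lowest order in the weak coupling $g$, and neglecting lepton masses against
$M_W$, I can work in the eigenbasis of $\epsilon$. The redefinition
$\ell_{La}\to e^{-i\epsilon_a\phi/\kappa}\ell_{La}$, with its right-handed
analogue, removes the leptonic part of Eq.~(\ref{phi}). The field $\phi$
reappears in the charged current,
\be \label{Wvertex}
\frac{g}{\sqrt2}\sum_aW^-_\mu\,\bar\ell_{La}\gamma^\mu\nu_a\,
e^{i\epsilon_a\phi/\kappa}+{\rm h.c.}
\ee
The $\phi$ coupling is physical for any $\epsilon_a\ne0$. This shows explicitly
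why $m_\gamma=0$ is possible only for $\epsilon=0$.

Virtual $\phi$ quanta turn the exponential into its normal-ordered form times a
constant, common to all multiplicities. This constant is the source of the
exponential suppression found in~\cite{VO}. Here it cannot be small, since it
is part of the coupling measured in the observed decays $\pi\to\ell\nu$ and
$\tau\to\pi\nu$. The channel with no $\phi$ therefore has its standard width,
$\Gamma_0=0.226$~GeV per lepton. The amplitude with one $\phi$ is the same
vertex times $i\epsilon_a/\kappa$, and every further channel adds a
non-negative width.

Let $P$ be the $W$ momentum, $q$ that of the lepton pair, and $s=q^2/M_W^2$.
The lepton tensor, integrated over the phase space of the pair, is a constant
times $q^\mu q^\nu-q^2g^{\mu\nu}$. Contracting with the $W$ polarization sum
gives
\be
2q^2+\frac{(q\cdot P)^2}{M_W^2}=M_W^2\left[2s+\frac{(1+s)^2}{4}\right]\ ,
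\ee
to be compared with $3M_W^2$ for the two-body decay. The additional phase space
is $M_W^2(1-s)\,ds/(16\pi^2)$, so
\be
\frac{\Gamma_{1,a}}{\Gamma_0}=\frac{\epsilon_a^2M_W^2}{16\pi^2\kappa^2}
\int_0^1ds\,(1-s)\,\frac{8s+(1+s)^2}{12}
=\frac{3}{256\pi^2}\,\frac{\epsilon_a^2M_W^2}{\kappa^2}\ .
\ee
This agrees with the rate found by Altmannshofer, Dror and Gori~\cite{ADG} for
an axion whose couplings violate weak isospin.

The $W$ width then exceeds its standard value, 2.09~GeV, by at least
$1.73\ \GeV^3\;{\rm tr}\,\epsilon^2/\kappa^2$. The measured value used
in~\cite{ADG} is $2.085\pm0.042$~GeV. Allowing an excess of 0.21~GeV, five
times the error, I find
\be \label{Wbound}
\sqrt{{\rm tr}\,\epsilon^2}<0.35\,\kappa/\GeV\ ,\qquad
\Delta\le\sqrt{2\,{\rm tr}\,\epsilon^2}<1.7\times10^{-27}\ .
\ee
This bound also holds for any orientation, and it does not use the equality of
the quark and lepton constants.

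Equation~(\ref{Wbound}) justifies the treatment in section~\ref{sec:decays}.
The parameter governing additional $\phi$ quanta,
$(E\|\epsilon\|/4\pi\kappa)^2$, is below $3\times10^{-3}$ in $\tau$ decays and
below $3\times10^{-2}$ in $B$ decays. The cross section of $\phi$ on nucleons
is at most of order $(f_\pi\|\epsilon\|/\kappa)^2\sim10^{-3}$ times that of a
pion, so it does leave the detectors unseen.

\section{Discussion and summary} \label{sec:discussion}

I have tested a family-dependent Planck constant, at universal charges, through
the longitudinal photons that it would cause particles to emit.
Table~\ref{tab:compare} sets the results beside the best limits that I know of
from oscillations, reading the latter as bounds on $\hbar$ in spite of
subsection~\ref{sec:nophase}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
Quantity & Atmospheric & Astrophysical (assumed source) & This work\\ \hline
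$\epsilon_{e\mu}$ & $\sim10^{-26}$ & $2\times10^{-31}$ $(0:1:0)$
 & $4.1\times10^{-36}$\\
$\epsilon_{e\tau}$ & $\sim10^{-24}$ & $7\times10^{-33}$ $(0:1:0)$
 & $4.5\times10^{-34}$\\
$\epsilon_{\mu\tau}$ & $2.7\times10^{-28}$ & $7\times10^{-34}$ $(1:0:0)$
 & $3.6\times10^{-34}$\\
Diagonal differences & $1.2\times10^{-24}$ & $8\times10^{-34}$ $(1:0:0)$
 & $7\times10^{-30}$\\
$\Delta$, any orientation & not quoted & not quoted & $7\times10^{-30}$\\
\hline
\end{tabular}
\caption{\label{tab:compare}Upper limits from
atmospheric~\cite{SK,IC18,ORCA} and astrophysical~\cite{IC22} neutrinos, and
from this work with $m_\gamma<10^{-18}$~eV. The statistical criteria differ
between columns. The last column holds whenever the input limits of
section~\ref{sec:status} do; I assign it no combined confidence level.}
\end{table}

Every entry improves on the atmospheric limits by more than five orders of
magnitude. The three off-diagonal entries also improve on the astrophysical
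ones, with no assumption about cosmic sources. For the diagonal entries the
astrophysical numbers are smaller than mine, but they need a pure-flavor source
and they measure Lorentz violation rather than $\hbar$.

How much rests on the photon mass? The galactic magnetic field gives
$m_\gamma<10^{-26}$~eV for a Proca photon~\cite{AdDG}, with larger
astrophysical uncertainty. That would lower Eq.~(\ref{all}) to
$7\times10^{-38}$, below every oscillation entry in the table. If one trusts
only the dispersion of fast radio bursts,
$m_\gamma<1.8\times10^{-14}$~eV~\cite{Bonetti}, then Eqs.~(\ref{mutau})
and~(\ref{all}) become $1.3\times10^{-29}/|\sin2\xi|$ and
$1.3\times10^{-25}$. A photon mass generated by a very light Higgs field can
depend on the environment and evade these limits~\cite{AdDG,GHH}. That requires
fields beyond Eq.~(\ref{lag}), and I have not treated it.

Two other limitations should be kept in mind. First, Eqs.~(\ref{all})
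and~(\ref{pair}) are tree-level results. Weak loops add flavor-changing quark
couplings that depend on the ultraviolet completion, and I disregard accidental
cancellations against them. Equations~(\ref{offdiag}), (\ref{mutau})
and~(\ref{Wbound}) do not involve those couplings. Second, nothing here
constrains the other scenario of~\cite{LE}, in which the charges vary with
$\hbar_a$ so as to keep the gauge couplings universal. There the current is
conserved, and rescaling the fields absorbs $\hbar_a$ into the masses.

The weakest links in Eq.~(\ref{all}) are the searches for $\Lambda_c\to pX$ and
$\Sigma\to pX$, which account for almost all of the bound on $|z|$. Progress on
these decays, or on the photon mass, would translate directly into a sharper
test of the universality of $\hbar$.

\begin{thebibliography}{99}

\bibitem{FGH} E.~Fischbach, G.~L.~Greene and R.~J.~Hughes,
Phys. Rev. Lett. {\bf 66} (1991) 256.

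\bibitem{LE} F.~J.~Llanes-Estrada, {\it Universality of Planck's constant and a
constraint from the absence of $\hbar$-induced $\nu$ mixing}, arXiv:1312.3566.

\bibitem{GGM} M.~C.~Gonz\'alez-Garc\'{\i}a and M.~Maltoni,
Phys. Rev. D {\bf 70} (2004) 033010.

\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 135} (1964) B1049.

\bibitem{OZ} L.~B.~Okun and Ya.~B.~Zeldovich, Phys. Lett. B {\bf 78} (1978) 597.

\bibitem{VO} M.~B.~Voloshin and L.~B.~Okun, JETP Lett. {\bf 28} (1978) 145.

\bibitem{DN} A.~D.~Dolgov and V.~A.~Novikov, arXiv:1401.5217.

\bibitem{KMP} S.~G.~Karshenboim, D.~McKeen and M.~Pospelov,
Phys. Rev. D {\bf 90} (2014) 073004.

\bibitem{Heeck} J.~Heeck, Phys. Lett. B {\bf 758} (2016) 101.

\bibitem{DLP} J.~A.~Dror, R.~Lasenby and M.~Pospelov,
Phys. Rev. D {\bf 96} (2017) 075036.

\bibitem{BGNP} K.~Blum, Y.~Grossman, Y.~Nir and G.~Perez,
Phys. Rev. Lett. {\bf 102} (2009) 211802.

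\bibitem{GMP} O.~Gedalia, L.~Mannelli and G.~Perez,
Phys. Lett. B {\bf 693} (2010) 301.

\bibitem{BH} M.~Badziak and K.~Harigaya, arXiv:2301.09647.

\bibitem{IC18} IceCube Collaboration, Nature Phys. {\bf 14} (2018) 961,
arXiv:1709.03434.

\bibitem{SK} Super-Kamiokande Collaboration, Phys. Rev. D {\bf 91} (2015)
052003, arXiv:1410.4267.

\bibitem{ORCA} KM3NeT Collaboration, arXiv:2603.04264.

\bibitem{IC22} IceCube Collaboration, Nature Phys. {\bf 18} (2022) 1287,
arXiv:2111.04654.

\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group),
Phys. Rev. D {\bf 110} (2024) 030001.

\bibitem{Ryutov} D.~D.~Ryutov, Plasma Phys. Control. Fusion {\bf 49} (2007) B429.

\bibitem{Belle} K.~Uno {\it et al.} (Belle Collaboration), arXiv:2503.22195,
tables 1 and 2.

\bibitem{TWIST} R.~Bayes {\it et al.} (TWIST Collaboration),
Phys. Rev. D {\bf 91} (2015) 052020.

\bibitem{MZ} J.~Martin Camalich and R.~Ziegler,
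Ann. Rev. Nucl. Part. Sci. {\bf 75} (2025), arXiv:2503.17323.

\bibitem{Jarlskog} C.~Jarlskog, Phys. Rev. Lett. {\bf 55} (1985) 1039.

\bibitem{FKW} G.~Feinberg, P.~Kabir and S.~Weinberg,
Phys. Rev. Lett. {\bf 3} (1959) 527.

\bibitem{Antusch} S.~Antusch, C.~Biggio, E.~Fern\'andez-Mart\'{\i}nez,
M.~B.~Gavela and J.~L\'opez-Pav\'on, JHEP {\bf 10} (2006) 084.

\bibitem{CG} S.~Coleman and S.~L.~Glashow, Phys. Rev. D {\bf 59} (1999) 116008.

\bibitem{ADG} W.~Altmannshofer, J.~A.~Dror and S.~Gori, arXiv:2209.00665.

\bibitem{AdDG} E.~Adelberger, G.~Dvali and A.~Gruzinov,
Phys. Rev. Lett. {\bf 98} (2007) 010402.

\bibitem{Bonetti} L.~Bonetti {\it et al.}, Phys. Lett. B {\bf 757} (2016) 548.

\bibitem{GHH} A.~Gruzinov, A.~Hook and J.~Huang, arXiv:2609.26888.

\end{thebibliography}
\end{document}
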